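\documentclass[11pt]{amsart}

\usepackage{geometry, amsmath, amssymb, amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Critv}{\mathrm{Critv}}

\title[Symplectic submanifolds from loops of elliptic curves]{Symplectic submanifolds in dimension $6$ from loops of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oba's theorem that a simply connected closed symplectic $6$-manifold can contain infinitely many homologous symplectic $4$-manifolds which have distinct homotopy types and carry no complex structure.
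The submanifolds are torus bundles over the torus, each cut out by the single equation $f(p)=\gamma(t)$, where $f$ is a rational elliptic fibration and $\gamma$ is a loop of regular values.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topology of connected codimension $2$ symplectic submanifolds in a given homology class.
The model is a simply connected compact K\"ahler manifold. There, homologous smooth hypersurfaces belong to one linear system, and so they are smoothly isotopic.

In a symplectic $4$-manifold, the homology class of a connected symplectic surface still fixes its genus.
It need not fix its isotopy class, as Fintushel and Stern \cite{FS} discovered; further examples are in \cite{Smith} and \cite{EP}.
In higher dimensions, the submanifolds of a fixed large degree given by Donaldson's construction \cite{Do} are mutually isotopic by work of Auroux \cite{Aur}.
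For general symplectic submanifolds, however, Oba showed that even the homotopy type can vary infinitely often.
Our purpose is to reprove his result by a simpler construction.

\begin{theorem}[{Oba \cite[Theorem 1.1]{Oba}}]\label{thm: main}
There are a simply connected closed symplectic $6$-manifold $(X,\omega)$ and closed connected $4$-dimensional symplectic submanifolds $Y_1,Y_2,\ldots$ of $(X,\omega)$ such that:
\begin{enumerate}
\item all the $Y_n$ represent the same class in $H_4(X;\Z)$;
\item no two of them are homotopy equivalent;
\item none of them admits a complex structure.
\end{enumerate}
\end{theorem}

Taking products carries the first two properties to higher dimensions.

\begin{corollary}[{cf.\ \cite[Corollary 1.2]{Oba}}]\label{cor: main}
In every even dimension at least $6$, some simply connected closed symplectic manifold contains infinitely many homologous connected symplectic submanifolds of codimension $2$ with distinct homotopy types.
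\end{corollary}

Oba's proof embeds blow-ups of hyperelliptic Lefschetz fibrations in a blow-up of a $\CP^2$-bundle over $S^2$.
It glues singular local models according to the braid monodromy, resolves the singularities, and then twists the result to realize a family of noncomplex genus-$2$ fibrations.

We use submanifolds fibered over a torus instead of a sphere.
They can have interesting monodromy without any singular fibers, so there is nothing to patch together or resolve.
Let $f \colon N \to \C$ be a rational elliptic surface with one regular fiber removed.
For a loop $\gamma$ of regular values, consider
\[
	Y_\gamma=\{(p,(s,t)) \in N \times T^2 \mid f(p)=\gamma(t)\}.
\]
Since the equation does not involve $s$, every $Y_\gamma$ is symplectic for one and the same product form.
Its homology class does not depend on $\gamma$, because all loops are homotopic in $\C$.
Its topology does, through the monodromy of $f$ along $\gamma$.
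Finally, two copies of $N \times T^2$ fit together to form a simply connected closed symplectic manifold.

Several ingredients come from earlier work.
The ambient manifold is a symplectic sum in the sense of Gompf \cite{Gompf}, and this particular sum is Akhmedov's simply connected symplectic Calabi--Yau $6$-manifold \cite[Theorem 1]{Akh}.
Symplectic forms on surface bundles go back to Thurston \cite{Th}.
Keeping a submanifold symplectic by letting it vary along only one of two coordinates is the device behind the braided tori of \cite{FS} and the twisting in \cite[Section 4.1]{Oba}.
Our $4$-manifolds are products of a circle with hyperbolic torus bundles, and such products are known to be noncomplex \cite{Wall}, \cite{FG} (see also \cite[Theorem 4.1]{BMS}).
What is added here is the family $Y_\gamma$, which places all of them in a single homology class of Akhmedov's manifold.
We include proofs of the properties we need of both the ambient manifold and the torus bundles, so the argument rests only on textbook facts.
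In particular, it does not use the Enriques--Kodaira classification.

Section \ref{section: preliminaries} states those facts.
Section \ref{section: submanifold} constructs $X$ and the submanifolds $Y_\gamma$.
In Section \ref{section: main thm} we choose the loops and prove Theorem \ref{thm: main} and Corollary \ref{cor: main}.

\section{Preliminaries}\label{section: preliminaries}

\subsection{The rational elliptic surface}\label{section: E(1)}

Blowing up the nine base points of a generic pencil of plane cubics gives a simply connected projective surface $E$ and a holomorphic elliptic fibration $f \colon E \to \CP^1$.
The exceptional spheres are sections of $f$.
The vanishing cycles include two curves meeting transversely once, so the monodromy group of $f$ is the whole mapping class group $\SL(2,\Z)$ of the torus.
See \cite[Sections 3.1, 8.1 and 8.2]{GS}.

Fix a K\"ahler form $\omega_E$ on $E$, and arrange that $\infty$ does not lie in the set $\Critv(f)$ of critical values. Put
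\[
	F=f^{-1}(\infty), \qquad \sigma=\omega_E|_F, \qquad N=E \setminus F.
\]
The map $f \colon N \to \C$ is proper, and every element of $\SL(2,\Z)$ is its monodromy along some smooth loop in $\C \setminus \Critv(f)$.
Moreover, $N$ is simply connected.
Indeed, since $\pi_1(E)=1$, the group $\pi_1(N)$ is normally generated by a meridian of $F$, and this meridian bounds a disk in a section.

\subsection{Fibrations of complex surfaces}\label{section: complex}

The following two facts about a compact connected complex surface $S$ are needed only for part (3) of Theorem \ref{thm: main}.
We write $\chi$ for the Euler characteristic.

\begin{enumerate}
\item[(C1)] If $b_1(S)=2$, there is a holomorphic surjection $a \colon S \to B$ onto an elliptic curve which has connected fibers and induces an isomorphism $H_1(S;\Z)/\mathrm{torsion} \to H_1(B;\Z)$.
This is the Albanese map; see \cite[Sections I.13 and IV.2]{BHPV}.
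\item[(C2)] If $a \colon S \to B$ is a holomorphic surjection onto a smooth curve, with connected fibers and general fiber $C$, then
\[
	\chi(S)=\chi(B)\chi(C)+\sum_{b \in B}\bigl(\chi(a^{-1}(b))-\chi(C)\bigr).
\]
Every term of the sum is non-negative. The term of a critical value is positive unless the fiber is a multiple of a smooth elliptic curve.
See \cite[Proposition III.11.4 and Remark III.11.5]{BHPV}.
\end{enumerate}

\section{Submanifolds from loops of elliptic curves}\label{section: submanifold}

Throughout, $U$ denotes $N \times F$ with the product symplectic form $\omega_E+\sigma$.

\subsection{The ambient manifold $X$}

\begin{proposition}[{cf.\ \cite{Akh}}]\label{prop: ambient}
There is a simply connected closed symplectic $6$-manifold $(X,\omega)$ containing $(U,\omega_E+\sigma)$ as an open subset.
\end{proposition}

\begin{proof}
The map $f$ trivializes the normal bundle of $F$ in $E$.
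By the symplectic neighborhood theorem, a small tubular neighborhood of $F$ can be identified with $(F \times D_\varepsilon,\ \sigma+r\,dr \wedge d\theta)$, where $D_\varepsilon \subset \C$ is the open disk of radius $\varepsilon$.
Take two copies of $U$ and glue them along their open subsets $F \times (D_\varepsilon \setminus \{0\}) \times F$ by the symplectomorphism
\[
	(p,\ re^{i\theta},\ q) \longmapsto \bigl(q,\ \sqrt{\varepsilon^2-r^2}\,e^{-i\theta},\ p\bigr).
\]
The result $(X,\omega)$ is a closed connected symplectic manifold: it is the symplectic sum of two copies of $E \times F$ along $F \times F$, with the two factors exchanged.

The two copies of $U$ have connected intersection, so their fundamental groups generate $\pi_1(X)$.
As $\pi_1(N)=1$, each of these groups is generated by loops in the last factor $F$, which we may take in the overlap.
The gluing sends such a loop into a slice $N \times \{\mathrm{pt}\}$ of the other copy, where it contracts.
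Hence $\pi_1(X)=1$.
\end{proof}

\subsection{The symplectic submanifolds $Y_\gamma$}

For $A \in \SL(2,\Z)$, let $M_A$ be the product of $S^1$ with the mapping torus of $A \colon \R^2/\Z^2 \to \R^2/\Z^2$.

Choose a diffeomorphism $F \cong S^1 \times S^1$, with coordinates $(s,t)$.
Given any smooth map $\gamma \colon S^1 \to \C \setminus \Critv(f)$, not necessarily an embedding, define
\[
	\Phi_\gamma \colon U \to \C, \quad \Phi_\gamma(p,(s,t))=f(p)-\gamma(t), \qquad Y_\gamma=\Phi_\gamma^{-1}(0).
\]

\begin{proposition}\label{prop: symplectic}
The set $Y_\gamma$ is a symplectic submanifold of $U$.
It is diffeomorphic to $M_A$, where $A$ is the monodromy of $f$ along $\gamma$.
\end{proposition}

\begin{proof}
Since $\gamma$ avoids $\Critv(f)$, zero is a regular value of $\Phi_\gamma$.
The projection $Y_\gamma \to F$ is the pullback of the torus bundle $f$ under the map $(s,t) \mapsto \gamma(t)$.
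Hence $Y_\gamma \cong M_A$.

The vector field $\partial/\partial s$ is tangent to $Y_\gamma$ and projects to zero in $N$, so the $4$-form $\omega_E^2$ vanishes on $Y_\gamma$.
As $\sigma^2=0$ too, we have
\[
	(\omega_E+\sigma)^2|_{Y_\gamma}=2\,(\omega_E \wedge \sigma)|_{Y_\gamma}.
\]
The fibers of $Y_\gamma \to F$ are complex curves in $E$, so $\omega_E$ is positive on them, while $\sigma$ is the pullback of an area form on the base.
The right-hand side is therefore a volume form, which is positive for the orientation given by the fiber and the base.
\end{proof}

\subsection{The homology class of $Y_\gamma$}

We give $Y_\gamma$ its symplectic orientation.

\begin{proposition}\label{prop: homology}
The class $[Y_\gamma] \in H_4(U;\Z)$ is independent of $\gamma$.
\end{proposition}

\begin{proof}
Because $\Phi_\gamma$ is holomorphic in $p$, the orientation just found is also the orientation of $Y_\gamma$ as a regular level set of $\Phi_\gamma$.
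The map $\Phi_\gamma$ is proper, so $[Y_\gamma]$ is Poincar\'e dual to the pullback under $\Phi_\gamma$ of the positive generator of the compactly supported group $H^2_c(\C;\Z)$.
For a second loop $\delta$, the homotopy
\[
	f(p)-\bigl((1-\lambda)\gamma(t)+\lambda\delta(t)\bigr), \qquad \lambda \in [0,1],
\]
from $\Phi_\gamma$ to $\Phi_\delta$ is proper, since $f$ is proper and the second term is bounded.
Thus the two pullbacks agree.
\end{proof}

\section{Infinitely many representatives of one class}\label{section: main thm}

\subsection{Noncomplex torus bundles}

For an integer $n>0$, set
\[
	A_n=\begin{pmatrix} n+1 & n \\ 1 & 1 \end{pmatrix} \in \SL(2,\Z), \qquad M(n)=M_{A_n}.
\]

\begin{proposition}\label{prop: Mn}
The manifolds $M(n)$ have the following properties.
\begin{enumerate}
\item $H_1(M(n);\Z) \cong \Z^2 \oplus \Z/n\Z$.
\item $M(n)$ has no complex structure, for either orientation.
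\end{enumerate}
\end{proposition}

\begin{proof}
The manifold $M(n)$ is a torus bundle over $T^2$, with a section $j \colon T^2 \to M(n)$ given by the origin of $\R^2/\Z^2$.
Its fundamental group is $\Z \times (K \rtimes_{A_n} \Z)$, where $K=\Z^2$ is the fundamental group of the fiber.
The abelianization is $\Z^2 \oplus K/(A_n-I)K$.
The columns $(n,1)$ and $(n,0)$ of $A_n-I$ span $n\Z \oplus \Z$, which proves (1).
We also see that $j$ induces an isomorphism from $H_1(T^2;\Z)$ to $H_1(M(n);\Z)/\mathrm{torsion}$, and that $K$ is the kernel of the map from $\pi_1(M(n))$ to this quotient.

Suppose that $M(n)$ is a complex surface, and take $a \colon M(n) \to B$ as in (C1).
The map $a \circ j$ between tori is an isomorphism on $H_1$, so it has degree $\pm 1$.
Thus $j(T^2)$ has intersection number $\pm 1$ with the fiber class of $a$, and no fiber of $a$ is multiple.
Since $\chi(M(n))=\chi(B)=0$, fact (C2) now shows that $a$ has no critical values.

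So $a$ is a smooth fiber bundle, and as $\pi_2(B)=0$, its fiber has fundamental group $\ker a_*=K \cong \Z^2$.
In other words, $a$ is a holomorphic family of elliptic curves.
Its monodromy is the conjugation action of $\pi_1(M(n))$ on $K$, and so includes $A_n$.
The period map of the family is a holomorphic map from the universal cover $\C$ of $B$ to the upper half-plane, equivariant under the monodromy.
It is constant by Liouville's theorem, so $A_n$ fixes a point of the upper half-plane.
This is impossible, because $\operatorname{tr} A_n=n+2>2$.
\end{proof}

\subsection{Proofs of the theorem and the corollary}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $(X,\omega) \supset U$ be as in Proposition \ref{prop: ambient}.
For each $n>0$, choose a smooth loop $\gamma_n$ in $\C \setminus \Critv(f)$ with monodromy $A_n$, and put $Y_n=Y_{\gamma_n}$.
By Proposition \ref{prop: symplectic}, $Y_n$ is a symplectic submanifold of $(X,\omega)$ diffeomorphic to the closed connected manifold $M(n)$.
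By Proposition \ref{prop: homology}, the $Y_n$ are homologous in $U$, hence in $X$.
By Proposition \ref{prop: Mn}, their first homology groups are pairwise non-isomorphic, and none of them admits a complex structure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
For $m \geq 0$, give the simply connected manifold $X \times (S^2)^m$ a product symplectic form.
Its symplectic submanifolds $Y_n \times (S^2)^m$ are homologous, and they are distinguished by their first homology groups $\Z^2 \oplus \Z/n\Z$.
\end{proof}

\end{document}
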